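# Relative Morsification without finite codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández de Bobadilla's Relative Morsification Theorem applies to functions of finite extended codimension in an ideal $I\subset\mathcal O_{\mathbb C^n,0}$. Many ideals contain no such function. We extend relative Morsification to a larger class, whose complement has infinite codimension in every ideal, and prove that the Morsification is unique up to topological equivalence of functions. We characterise the functions all of whose unfoldings in $I$ remain transverse to the Milnor sphere. For all of these we prove the bouquet decomposition of the Milnor fibre, with no assumption on dimensions or fundamental groups.

## 1. Introduction

Let $n\ge2$, and let $I$ be a nonzero proper ideal of $\mathcal O=\mathcal O_{\mathbb C^n,0}$ with zero set $V$. Let $\Theta_I$ be the module of vector fields preserving $I$. The functions of finite extended codimension form the set
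$$\mathcal F=\{f\in I:\ \dim_{\mathbb C} I/\Theta_I(f)<\infty\}.$$

### Known results

Extending work of Siersma, Pellikaan, de Jong, Zaharia and Némethi, Fernández de Bobadilla [B1] proved the following for $f\in\mathcal F$.

* Unfoldings inside $I$ stay transverse to the Milnor sphere, and so preserve the Milnor fibration (Theorem 2.2).
* Outside a discriminant, the members of a versal unfolding are Morse off $V$ and transverse to a stratification of a jet space. They induce homeomorphic partitions of the Milnor ball (Theorem 8.6, the Relative Morsification Theorem).
* Each Morse point splits a sphere off the homology of the Milnor fibre. The splitting holds up to homotopy if $n=2$ or the fibres involved are simply connected (Theorem 9.3).

To my knowledge these are still the strongest Morsification results for an arbitrary ideal. Topological finite determinacy holds in general in any ideal [B2], but it concerns only perturbations of high order. Hof [H], Joiţa–Stockinger–Tibăr [JST] and Chen–Joiţa–Tibăr [CJT] give sufficient conditions for a given deformation to preserve the Milnor fibration; see also Massey [Ms]. Svoray [Sv] constructs Morsifications of line singularities whose transversal type is an ordinary multiple point. Siersma–Tibăr [ST] study the homology of the Milnor fibre by deformation when the critical locus is a curve. The bouquet theorems of [Ti, JT] concern isolated singularities of functions on singular spaces.

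### Definitions

Choose generators $e_i$ of $I$ on a small ball $U$. Let $\mathbf g=(g_1,\dots,g_r)$ list all the $e_i$ and all the $x_je_i$. Put
$$\Phi(x,y)=y\cdot\mathbf g(x)\qquad\text{on }U\times\mathbb C^r .$$
Let $\mathcal W$ be the canonical Whitney stratification adapted to $\Phi^{-1}(0)$ and $V\times\mathbb C^r$. It has finitely many strata (§2).

Write $f\in I$ as $f=a\cdot\mathbf g$. Put $\alpha(x)=(x,a(x))$ and $f_c=f+c\cdot\mathbf g$ for $c\in\mathbb C^r$.

* $f$ is **transverse** at $x$ if $\alpha$ is transverse to $\mathcal W$ at $x$.
* $f$ is **regular** at $x$ if $|\mathbf g(z)|\le C\,|df_c(z)|$ for some $C$ and all $(z,c)$ near $(x,0)$.
* $\mathcal T$ (respectively $\mathcal R$) is the set of $f\in I$ that are transverse (respectively regular) at every point of a punctured neighbourhood of $0$.
* A function is a **Morsification** on a set if it is transverse at each of its points, and its critical points there outside $V$ are nondegenerate with distinct values.

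Let $B$ be the closed ball of radius $\epsilon$ about $0$. A **$\delta$-perturbation** of $f$ is a function $h=(a+b)\cdot\mathbf g$ with $b$ holomorphic near $B$ and $\|b\|_{C^1(B)}<\delta$. Its **tube** is $T_h=B\cap\{|h|\le\eta\}$.

### New results

**Theorem 1 (Relative Morsification).**

(a) For every $f=a\cdot\mathbf g$ on $U$, the function $f_c$ is a Morsification on $U$ for almost all $c$. At a point $x\in V$ where a function is transverse, its topological right-left type depends only on the stratum containing $\alpha(x)$. So the singularities of Morsifications belong to a finite list depending only on $I$.

(b) Let $f\in\mathcal R$ and $0<\delta\ll\eta\ll\epsilon\ll1$. Every $\delta$-perturbation induces the Milnor fibration of $f$ over the circle $|w|=\eta$. All $\delta$-perturbations that are Morsifications on $B$ have the same number $m(f)$ of critical points in $B\setminus V$. Their restrictions to $B\cap\{0<|h|\le\eta\}$ are smoothly right-left equivalent.

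(c) Suppose moreover that $f\in\mathcal T$. In any holomorphic family of $\delta$-perturbations, the members that are not Morsifications on $B$ form a closed analytic set. If two $\delta$-perturbations $h,h'$ are Morsifications on $B$, then
$$h'\circ\phi=\psi\circ h$$
for homeomorphisms $\phi:T_h\to T_{h'}$ and $\psi:\bar D_\eta\to\bar D_\eta$. The map $\phi$ preserves $V$ and matches the preimages of each stratum of $\mathcal W$.

**Theorem 2 (Size of the classes).**

(a) $\mathcal F\subset\mathcal T\subset\mathcal R$.

(b) For every $I$, the set $\mathcal T$ is open and dense in the $\mathfrak m$-adic topology. Its complement has infinite codimension, in the following sense. Let $a_s:U\to\mathbb C^r$ be any holomorphic family with $d$ parameters, and let $k\ge0$. For almost every polynomial map $p$ with terms of degrees $k,\dots,k+2d+1$, all the functions $(a_s+p)\cdot\mathbf g$ lie in $\mathcal T$.

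(c) In contrast, $\mathcal F=\emptyset$ for $I=(x_1,x_2)^d$ when $n\ge3$ and $d\ge n+2$. More generally, if $V(J)$ has a component of dimension between $1$ and $n-2$, then $\mathcal F=\emptyset$ for some power $I=J^d$.

An *$I$-unfolding* of $f$ is a germ $\mathbf F(x,s)\in I\,\mathcal O_{\mathbb C^n\times\mathbb C^k,0}$, for some $k$, with $\mathbf F(x,0)=f$. Call it *admissible* if for every small $\epsilon$ there is $\eta>0$ such that, for all small $s$, the map $\mathbf F_s|_{\partial B}$ is a submersion wherever $0<|\mathbf F_s|\le\eta$. This is the transversality established in [B1, Theorem 2.2].

**Theorem 3 (Exact range).** Every $I$-unfolding of $f$ is admissible if and only if $f\in\mathcal R$.

**Theorem 4 (Bouquet theorem).** Let $f\in\mathcal R$, and let $g=c\cdot\mathbf g$ with $c$ outside a null set. Let $0<|w|\ll\xi\ll|t|\ll\epsilon\ll1$, with $t$ such that $h=f+tg$ is a Morsification. Then $F=B\cap h^{-1}(w)$ is the Milnor fibre of $f$. With $F_0=F\cap\{|\mathbf g|\le\xi\}$, there is a homotopy equivalence
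$$F\simeq F_0\vee\bigvee_{m(f)}S^{n-1}.$$
Moreover
$$m(f)=\sum_\gamma\max(0,\operatorname{ord}_\gamma f-\operatorname{ord}_\gamma g),$$
where $\gamma$ runs over the branches at $0$ of the closure of $\{g\ne0,\ df\wedge dg=0\}$. If $f\in\mathcal T$, the decomposition holds for every $\delta$-perturbation that is a Morsification.

If $F_0$ is disconnected, the spheres are attached at unspecified points.

Theorem 1(c) and Theorem 4 strengthen [B1] even for $f\in\mathcal F$. The first identifies the functions themselves, rather than the partitions they induce. The second needs no simple connectivity. For $f\in\mathcal F$, a general member of a versal unfolding containing the family $f_c$ is a Morsification in both senses, so $m(f)$ is the Morse number of [B1].

The assertions of [B1, Theorem 8.6] about extended codimension and universal unfoldings have no counterpart here. For $f\in\mathcal R\setminus\mathcal T$, I do not claim uniqueness across the zero fibre.

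**Sources of the methods.** Viewing $f$ as a section of $\Phi$ follows Damon's method of nonlinear sections [DM], and $\Phi$ appears in [B3]. The sufficiency in Theorem 3 is a uniform version of the argument of [JST]. The order computation in Lemma 9 is modelled on [P2]. The use of polar curves for bouquets follows Lê and Tibăr [Ti]. For linear $g$, polar formulas for Morse numbers are due to Massey and Maxim–Tibăr; see [MT].

## 2. Preliminaries

We use Sard's theorem, the curve selection lemma, Remmert's proper mapping theorem, Ehresmann's theorem for manifolds with corners, and the following three results.

**(W) Canonical stratification** [Te, Ch. VI]. A complex manifold with finitely many closed analytic subsets has a canonical locally finite Whitney stratification by connected complex analytic strata, adapted to those subsets. The construction is local and invariant under biholomorphisms. Hence a local holomorphic flow preserving the subsets preserves every stratum.

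We apply this on $U\times\mathbb P^r$ to the closures of $\Phi^{-1}(0)$ and $V\times\mathbb C^r$ and to the hyperplane at infinity. After shrinking $U$ and passing to connected components, we obtain the finite stratification $\mathcal W$ of $U\times\mathbb C^r$.

**(T) Thom's condition** [BMM, P1]. Let $G$ be holomorphic on a manifold, and let $W$ be a stratum of a complex analytic Whitney stratification of $G^{-1}(0)$. If $p_k\to p\in W$, $dG(p_k)\ne0$ and $[dG(p_k)]\to[\omega]$, then $\omega|_{T_pW}=0$.

**(I) Thom's second isotopy lemma** [Mt, §11]. Let $H:X\to Y$ and $\pi:Y\to S$ be proper maps, where $X,Y$ are Whitney stratified and $S$ is a manifold. Suppose that $H$ maps strata submersively to strata and satisfies Thom's condition, and that $\pi$ is submersive on strata. Then $H$ is locally topologically trivial over $S$, compatibly with the strata.

### The two conditions

Transversality does not depend on the choice of $a$. Indeed, if $b\cdot\mathbf g=0$, the flow $(x,y)\mapsto(x,y+sb(x))$ preserves the strata by (W). Outside $V$, regularity means $df(x)\neq0$, and transversality means $(f(x),df(x))\ne0$.

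The map $\mathbf g$ is injective on $U\setminus V$, and at each $z\notin V$ the 1-jets of the $g_i$ span all 1-jets. More precisely, use the functions $(x_j-z_j)e_i$ with $|e_i(z)|$ maximal. They show that every covector $\omega$ at $z$ can be written
$$\omega=c\cdot d\mathbf g(z)\quad\text{with}\quad |c|\le C|\omega|/|\mathbf g(z)|.\tag{1}$$

Put $G(x,c)=f_c(x)$. Then $G=\Phi\circ\Psi$ for the biholomorphism $\Psi(x,c)=(x,a(x)+c)$. Put $\mathcal W'=\Psi^{-1}\mathcal W$. Thus $f$ is transverse at $x$ exactly when $\{c=0\}$ is transverse to $\mathcal W'$ at $(x,0)$.

Let $\Sigma$ be the closure of
$$\Sigma^\circ=\{(z,c):z\notin V,\ df_c(z)=0\}.$$
In the jet space $J^1=U\times\mathbb C^r\times\operatorname{Hom}(\mathbb C^n,\mathbb C^r)$, let $M$ be the closure of
$$M^\circ=\{(x,y,L):x\notin V,\ y\cdot d\mathbf g(x)+\mathbf g(x)\cdot L=0\}.$$
Both $\Sigma$ and $M$ are analytic; $M$ is the closure of the Morse locus studied in [B1, §10]. Let $N\subset J^1$ be the set of jets whose graphs are not transverse to $\mathcal W$.

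**Lemma 5.**

(a) The following are equivalent: $f$ is not regular at $x$; $(x,0)\in\Sigma$; $j^1a(x)\in M$.

(b) $N$ is closed analytic of codimension at least $n+1$.

(c) If $f(x)=0$ and $f$ is transverse at $x$, then $f$ is regular at $x$.

(d) If $\Theta_I(f)=I$ in the local ring at $x$, then $f$ is transverse at $x$.

*Proof.* (a) If $f$ is not regular at $x$, there are $(z_k,c_k)\to(x,0)$ with $|df_{c_k}(z_k)|<|\mathbf g(z_k)|/k$. By (1), changing $c_k$ by $O(1/k)$ gives points of $\Sigma^\circ$. So $(x,0)\in\Sigma$.

If $(z,c)\in\Sigma^\circ$, then $(z,a(z)+c,da(z))\in M^\circ$. So the second condition implies the third.

Finally, let $(z_k,y_k,L_k)\in M^\circ$ tend to $j^1a(x)$, and put $c_k=y_k-a(z_k)$. Then $c_k\to0$ and
$$df_{c_k}(z_k)=\mathbf g(z_k)\cdot(da(z_k)-L_k)=o(|\mathbf g(z_k)|).$$
So $f$ is not regular at $x$.

(b) The union of the projectivised conormal bundles of the strata is closed by Whitney's condition (a). It is therefore analytic, of dimension $n+r-1$. A jet $(x,y,L)$ lies in $N$ exactly when some conormal $[\omega_1:\omega_2]$ at $(x,y)$ satisfies $\omega_1+\omega_2L=0$. This forces $\omega_2\ne0$ and imposes $n$ independent conditions on $L$. By proper projection, $N$ is analytic of dimension at most $(n+r-1)+(nr-n)=\dim J^1-n-1$.

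(c) At points of $\Sigma^\circ$ we have $dG=(0,\mathbf g)\ne0$. If $(x,0)\in\Sigma$, then (T) gives a nonzero covector $(0,\omega)$ annihilating the stratum of $\mathcal W'$ through $(x,0)$. It also annihilates $\{c=0\}$, so $f$ is not transverse at $x$.

(d) Let $\mathcal O'$ be the local ring at $(x,0)$. For $v\in\Theta_I$ we have $v(G)\in I\mathcal O'$ and $v(G)\equiv v(f)$ modulo $(c_1,\dots,c_r)I\mathcal O'$. By Nakayama's lemma the $v(G)$ generate $I\mathcal O'$. Hence $g_i=v_i(G)$ for some $v_i\in\mathcal O'\Theta_I$.

The field $\partial/\partial c_i-v_i$ kills $G$ and preserves $I\mathcal O'$. By (W) it is tangent to the strata of $\mathcal W'$. These $r$ fields span a complement to $\{c=0\}$. ∎

### Proof of Theorem 2

(a) If $f\in\mathcal F$, the coherent quotient $I/\Theta_I(f)$ is supported at $0$, so Lemma 5(d) gives $f\in\mathcal T$. Near $0$ we have $df\ne0$ wherever $f\ne0$. So Lemma 5(c) gives $\mathcal T\subset\mathcal R$.

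(b) If $f\in\mathcal T$, the pullback by $j^1a$ of the ideal of $N$ contains some $\mathfrak m^k$. By Nakayama's lemma this pullback is unchanged when $a$ is changed by terms in $\mathfrak m^{k+2}$. So $\mathcal T$ is open.

The polynomials $p$ in the statement realise arbitrary 1-jets at any $d+1$ distinct nonzero points $x_0,\dots,x_d$. To see this, take $p=\ell^kq$, where $\ell$ is a linear form vanishing at none of the points and $q$ is a Hermite interpolant of degree at most $2d+1$. Hence
$$(x_0,\dots,x_d,s,p)\mapsto\big(j^1(a_s+p)(x_i)\big)_{i}\in(J^1)^{d+1}$$
is a submersion on such tuples.

The preimage of $N^{d+1}$ has codimension at least $(n+1)(d+1)>n(d+1)+d$. Its projection to the space of polynomials is therefore a null set. For every other $p$, each $(a_s+p)\cdot\mathbf g$ has at most $d$ non-transverse points in $U\setminus\{0\}$, and so lies in $\mathcal T$. Taking $d=0$ gives density.

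(c) If $f\in\mathcal F$, then $I_{\mathfrak p}=\Theta_I(f)_{\mathfrak p}$ for every prime $\mathfrak p\ne\mathfrak m$. So $I_{\mathfrak p}$ needs no more generators than $\Theta_I$.

For $I=(x_1,x_2)^d$, the module $\Theta_I$ is generated by the $n+2$ fields $x_i\partial_j$ ($i,j\le2$) and $\partial_3,\dots,\partial_n$. But $I$ needs $d+1$ generators at $\mathfrak p=(x_1,x_2)$.

For general $J$, the modules $\Theta_{J^{k!}}$ increase with $k$ by the Leibniz rule, so they stabilise. At a minimal prime $\mathfrak p$ of $J$ of height at least $2$, the ideal $J_{\mathfrak p}$ has analytic spread at least $2$. So the number of generators of $J^d_{\mathfrak p}$ tends to infinity with $d$. ∎

## 3. Existence and local types

**Lemma 6.** Let $\beta_s$, for $s$ in an interval, be a smooth family of holomorphic maps from a neighbourhood of $B$ to $U\times\mathbb C^r$. Put $h_s=\Phi\circ\beta_s$. Assume for all $s$ that:

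1. $\beta_s|_B$ and $\beta_s|_{\partial B}$ are transverse to $\mathcal W$;
2. $h_s|_{\partial B}$ is a submersion where $0<|h_s|\le\eta$;
3. the critical points with $0<|h_s|\le\eta$ are nondegenerate, form finitely many smooth paths in $s$, and have distinct values of modulus less than $\eta$.

Then the maps $h_s:T_{h_s}\to\bar D_\eta$ are topologically right-left equivalent, compatibly with the sets $\beta_s^{-1}(W)$. If $\beta_s(0)$ stays in one stratum of $\Phi^{-1}(0)$, the equivalences can be chosen to fix $0$.

If the interval is compact and (1) holds, then (2) and (3) hold for small $\eta$, with no critical points.

*Proof.* Suppose $(x_k,s_k)\to(x,s)$, with $h_{s_k}(x_k)\ne0$ and $\beta_s(x)\in W\subset\Phi^{-1}(0)$. By (T), a subsequence of the directions $[d\Phi(\beta_{s_k}(x_k))]$ tends to a conormal $[\omega]$ of $W$. By (1), $\omega\circ d\beta_s\neq0$. If $x\in\partial B$, this form maps $T_x\partial B$ onto $\mathbb C$.

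So the tangent spaces to the fibres of $h_{s_k}$ tend to a space containing $T_x\beta_s^{-1}(W)$, and the same holds on $\partial B$. This also proves the last assertion.

Consider the proper map $H(x,s)=(h_s(x),s)$ on the union of the tubes. Stratify its target by $\{w=0\}$, the graphs of the critical values, $\{|w|=\eta\}$, and the rest. Stratify the source by the preimages of these sets. Subdivide the zero fibre by the preimages of $\mathcal W$, and separate off $\partial B$ and the paths of critical points. These are Whitney stratifications by (1), (2) and the Morse lemma with parameters.

We checked Thom's condition above for strata approaching the zero fibre. Between strata inside that fibre, it follows from Whitney's condition (a) and submersivity over $s$. It is automatic along the critical paths, where $H$ is an immersion, and at the remaining points, where $H$ is a submersion. Now apply (I).

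To fix $0$, make $\{x=0\}$ a further stratum. It is a submanifold of an existing stratum, so it inherits the Whitney and Thom conditions. ∎

### Proof of Theorem 1(a)

By Sard's theorem, for almost all $c$ the slice $U\times\{c\}$ is transverse to $\mathcal W'$. Then $f_c$ is transverse everywhere.

By (1), the map $(z,c)\mapsto df_c(z)$ is a submersion for $z\notin V$. So for almost all $c$ the critical points of $f_c$ outside $V$ are nondegenerate.

Let $z(c)\ne z'(c)$ be two local holomorphic branches of such critical points. The differential of $f_c(z(c))-f_c(z'(c))$ with respect to $c$ is $\mathbf g(z(c))-\mathbf g(z'(c))$. This is nonzero, because $\mathbf g$ is injective off $V$. So the two values agree only on a null set. Countably many pairs of branches suffice, and this proves existence.

Now take two functions that are transverse at points of $V$, with graphs passing through the same stratum $W$. After translating the source, their graph maps are germs $\beta_0,\beta_1:(\mathbb C^n,0)\to U\times\mathbb C^r$ transverse to $W$ at $0$. Deform each to its affine part by rescaling.

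The affine maps that send $0$ into $W$ and are transverse to $W$ there form a connected manifold. Indeed, they form the complement of a proper analytic subset of $W\times\operatorname{Hom}(\mathbb C^n,\mathbb C^{n+r})$. So we obtain a smooth path $\beta_s$ of transverse germs with $\beta_s(0)\in W$.

By Whitney's condition (a), all the $\beta_s$ are transverse to $\mathcal W$ on a common ball. The pulled-back stratification of $\mathbb C^n\times[0,1]$ is Whitney, and $\{0\}\times[0,1]$ lies in one stratum. By condition (b), all small spheres are therefore transverse to the sets $\beta_s^{-1}(W')$, $W'\in\mathcal W$, uniformly in $s$. Lemma 6 applies. ∎

## 4. Behaviour on the Milnor sphere

Put $\nu(x)=\sum\bar x_j\,dx_j$. For holomorphic $h$, the restriction $h|_{\partial B}$ fails to be a submersion at $x$ exactly when $dh(x)\in\mathbb C\,\nu(x)$.

**Proposition 7.** Let $f\in\mathcal R$ and $0<\delta\ll\eta\ll\epsilon\ll1$. Every $\delta$-perturbation $h$ has the following properties.

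(a) $h|_{\partial B}$ is a submersion at all points outside $V$ where $|h|\le\eta$.

(b) $h$ is regular along $\partial B$, and its critical values on $B$ have modulus less than $\eta$.

(c) If $f\in\mathcal T$, the graph map of $a+b$ restricted to $\partial B$ is transverse to $\mathcal W$.

*Proof.* Partition a neighbourhood of $0$ into finitely many analytically constructible complex manifolds $Y$, each mapped by $\alpha$ into a single stratum. Choose $\epsilon$ so that $f$ is regular on $B\setminus\{0\}$ and $\partial B$ is transverse to every $Y$.

(a) Suppose no $\eta,\delta$ work. Then there are perturbations $h_k=(a+b_k)\cdot\mathbf g$ with $b_k\to0$ in $C^1$, and points $x_k\in\partial B\setminus V$ with $dh_k(x_k)\in\mathbb C\,\nu(x_k)$. We may assume $x_k\to x$ with $f(x)=0$. Put $c_k=b_k(x_k)$. Then
$$dh_k(x_k)=df_{c_k}(x_k)+\mathbf g(x_k)\cdot db_k(x_k).$$
Regularity at $x$ gives $|\mathbf g(x_k)|\le C|df_{c_k}(x_k)|$. So the last term is negligible, and $[df_{c_k}(x_k)]\to[\nu(x)]$.

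By the same inequality, a subsequence of the covectors $dG(x_k,c_k)=(df_{c_k}(x_k),\mathbf g(x_k))$ converges in direction to some $(\nu(x),\omega)$. By (T), this annihilates the stratum of $\mathcal W'$ through $(x,0)$. That stratum contains $Y\times\{0\}$, where $Y$ is the piece containing $x$. Thus $\nu(x)|_{T_xY}=0$, which contradicts the transversality of $Y$ and $\partial B$.

(b) By Lemma 5(a), $j^1a$ maps the compact set $\partial B\cup(B\cap\{|f|\ge\eta/2\})$ into the complement of the closed set $M$. So does $j^1(a+b)$ when $\delta$ is small.

(c) This holds for $b=0$ by the choice of $\epsilon$. It is an open condition in the $C^1$ topology by Whitney's condition (a). ∎

### Proof of Theorem 3

Any $I$-unfolding can be written $(a(x)+b(x,s))\cdot\mathbf g(x)$ with $b(x,0)=0$. So Proposition 7(a) proves sufficiency.

Suppose $f\notin\mathcal R$. By Lemma 5(a), the analytic set $\{x:(x,0)\in\Sigma\}$ contains a curve germ $\gamma$ at $0$. Its points lie in $V$ or are critical for $f$, so $f|_\gamma=0$. For every small $\epsilon$, the curve $\gamma$ crosses $\partial B$ transversally at a smooth point $x$. Let $\Sigma'$ be a local irreducible component of $\Sigma$ at $(x,0)$ that contains the germ of $\gamma\times\{0\}$.

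Since the 1-jets of the $g_i$ span, $\{G\ne0\}$ is dense in $\Sigma^\circ$, and hence in $\Sigma'$. So in arbitrarily small representatives, $\Sigma'\cap\{G\neq0\}$ is connected and dense. It contains points with $|z|<\epsilon$ and points with $|z|>\epsilon$, and therefore a point $(z,c)$ with $|z|=\epsilon$.

At this point $df_c(z)=0$ and $f_c(z)\ne0$, while $c$ and $f_c(z)$ are arbitrarily small. So the unfolding $G$ is not admissible. ∎

## 5. Uniqueness: proof of Theorem 1(b) and (c)

Apply Proposition 7 and Ehresmann's theorem to $(a+sb)\cdot\mathbf g$, $0\le s\le1$. This shows that the Milnor fibration over $|w|=\eta$ is preserved. It also shows that $h:T_h\to\bar D_\eta$ is a fibre bundle away from $0$ and the critical values.

Let $h_s=(a+b_s)\cdot\mathbf g$ be a holomorphic family of $\delta$-perturbations over a connected manifold $S$. Consider the analytic set
$$\mathcal C=\{(x,s)\in B\times S:\ j^1(a+b_s)(x)\in M\}.$$
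It misses $\partial B\times S$, so it is proper over $S$. By Remmert's theorem, the image $\Delta_1$ of $\mathcal C\cap(V\times S)$ is analytic. If $\Delta_1=S$, no member is a Morsification, by Lemma 5(c). Assume $\Delta_1\neq S$.

Over $S\setminus\Delta_1$, the set $\mathcal C$ is the critical locus outside $V$. Its fibres are compact analytic subsets of an open ball, hence finite. With the structure defined by the $n$ partial derivatives, it is finite and flat over $S\setminus\Delta_1$. Therefore
$$R_s(w)=\prod_{(x,s)\in\mathcal C}(w-h_s(x))^{\mu(h_s,x)}$$
has constant degree and holomorphic coefficients. The coefficients are bounded, so they extend to $S$.

Let $\Delta_2$ be the zero set of $R_s(0)\operatorname{disc}(R_s)$. For $s\notin\Delta_1$, we have $s\notin\Delta_2$ exactly when the critical points outside $V$ are nondegenerate with distinct nonzero values. In particular, Morsifications lie outside $\Delta_1\cup\Delta_2$.

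Suppose $f\in\mathcal T$. Lemma 5(b) and Proposition 7(c) show in the same way that the parameters for which $h_s$ fails to be transverse somewhere on $B$ form an analytic set $\Delta_3\supset\Delta_1$. The non-Morsifications form exactly $\Delta_2\cup\Delta_3$. This proves the first assertion of (c).

Now let two Morsifications $h,h'$ correspond to $b,b'$. Take $b_s=(1-s)b+sb'$ over the convex open set
$$S=\{s\in\mathbb C:\|b_s\|_{C^1(B)}<\delta\}.$$
The sets $\Delta_i$ miss $0$ and $1$, so they are discrete. Join $0$ to $1$ by a smooth path avoiding them. The number of critical points outside $V$ is constant along the path. If $f\in\mathcal T$, Lemma 6 completes the proof of (c).

For (b), choose an isotopy $\psi_s$ of $\bar D_\eta$ along the path that follows the nonzero critical values. Take it to be a translation near each of them, and the identity near $0$ and near the boundary. The family $\psi_s^{-1}\circ h_s$ is trivial near each Morse point, by the Morse lemma with parameters. At all other points over $\bar D_\eta\setminus\{0\}$ it is a submersion, also on $\partial B$.

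Patch the local trivialising vector fields by a partition of unity. The resulting field is tangent to $\partial B$ and preserves $\psi_s^{-1}\circ h_s$. By properness, its flow gives the smooth equivalence. ∎

## 6. The bouquet theorem

We show that $F$ is obtained from $F_0$, up to homotopy, by attaching $m(f)$ cells, and then that each attaching map is null-homotopic. We first record a standard lemma (compare [Mi, §3]).

**Lemma 8.** Let $X'$ be a complex analytic germ at $0$, and let $\kappa\ge0$ be real analytic with $\kappa(0)=0$. Suppose $X=X'\cap\{\kappa>0\}$ is smooth. For $0<\xi\ll\epsilon\ll1$, the set $X\cap B\cap\{\kappa\ge\xi\}$ is a compact manifold with corners. It deformation retracts onto its face $\kappa=\xi$.

*Proof.* Near $0$, no nontrivial nonnegative combination of $d\kappa$ and $d|x|^2$ vanishes on a tangent space of $X$. Otherwise curve selection gives an arc of such points starting at $0$, and both functions increase along it. So there is a vector field on $X\cap B$ decreasing both functions, and its flow gives the retraction. Small positive $\xi$ are regular values of $\kappa$ on $X\cap B$ and on $X\cap\partial B$, again by curve selection. ∎

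### 6.1. The polar curve

Let $f\in\mathcal R$, and shrink $U$ so that $df\ne0$ outside $V$. By (1), Sard's theorem, Theorem 1(a) and Fubini's theorem, almost every $g=c\cdot\mathbf g$ satisfies the following.

* **(G1)** Zero is a regular value of $(x,t)\mapsto df+t\,dg$ on $(U\setminus V)\times\mathbb C^*$.
* **(G2)** $df\wedge dg\ne0$ on $A=\{f=g=0\}\setminus V$.
* **(G3)** $f+tg$ is a Morsification for almost all $t$.

Fix such a $g$. Near $0$ we have $dg\ne0$ wherever $g\ne0$. On $\{g\ne0\}$ put
$$\tau=-f/g,\qquad P=(\tau,g),\qquad\Gamma=\{df\wedge dg=0\}.$$
Thus $\Gamma$ is the critical locus of $P$. On $\Gamma$, define $\sigma\in\mathbb C^*$ by $df+\sigma\,dg=0$.

Take local coordinates with $x_n=g$. Then (G1) says that $(\partial_1f,\dots,\partial_{n-1}f)$ is a submersion along $\Gamma$. So the equations $df\wedge dg=0$ define $\Gamma$ as a smooth reduced curve, possibly empty.

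On a branch $\gamma$ of $\bar\Gamma$ at $0$, the function $f$ is not identically zero, because $\sigma\ne0$. Both $\tau$ and $\sigma=-df/dg$ have order $\operatorname{ord}_\gamma f-\operatorname{ord}_\gamma g$. Call $\gamma$ *steep* if this order is positive. Let $m$ be the sum of these orders over the steep branches.

Take $\epsilon$ so small that $\Gamma\cap B$ consists of the punctured branches and $\tau$ has no zeros on it. Then $|\tau|$ and $|\sigma|$ are bounded away from zero on the other branches. For small $t\ne0$, each of the equations $\tau=t$ and $\sigma=t$ has exactly $m$ solutions in $\Gamma\cap B$. These solutions are simple and tend to $0$ with $t$.

The critical points of $f+tg$ with $g\ne0$ are the solutions of $\sigma=t$. There are no others outside $V$, since the set $\{x\notin V:g=0,\ df\in\mathbb C\,dg\}$ is empty near $0$. Indeed, otherwise it contains an arc starting at $0$. Along that arc $f$ is constant, hence zero, and this contradicts (G2).

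Thus $m=m(f)$, which is the formula in Theorem 4.

### 6.2. Control of $P$ on the boundary

Put
$$E(\theta,\rho)=\{x\in B:\ 0<|g|\le\rho,\ |\tau|\le\theta\}.$$
The map $P:E(\theta,\rho)\to\bar D_\theta\times(\bar D_\rho\setminus\{0\})$ is proper.

**Lemma 9.** For small $\epsilon$ there are $\theta_0,\rho_0>0$ such that $P|_{\partial B}$ is a submersion at every point of $E(\theta_0,\rho_0)\cap\partial B$.

*Proof.* Take a Whitney stratification of the hypersurface $\{\lambda_0f+\lambda_1g=0\}\subset U\times\mathbb P^1$. Since $\mathbb P^1$ is compact, for small $\epsilon$ all strata are transverse to $\partial B\times\mathbb P^1$. Choose $\theta_0$ so that $f+sg$ is a $\delta$-perturbation for $|s|\le2\theta_0$.

Suppose no $\rho_0$ works. Curve selection gives a real analytic arc $(x(u),\lambda(u))$ in $\partial B\times\mathbb P^1$ with $g(x(0))=0$ such that, for $u>0$,
$$g\ne0,\qquad|\tau|\le\theta_0,\qquad\lambda_0\,df+\lambda_1\,dg=\zeta(u)\,\nu .$$
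Normalise one of $\lambda_0,\lambda_1$ to be identically $1$. Both $\zeta$ and the bounded quotient $\tau$ are analytic in $u$.

Proposition 7(a) excludes $|\lambda_1(0)|<2\theta_0|\lambda_0(0)|$. Hence $\lambda_1-\lambda_0\tau\ne0$ at $u=0$. Evaluating on $x'(u)$ and using $f=-\tau g$ gives
$$\zeta\,\nu(x')=(\lambda_1-\lambda_0\tau)g'-\lambda_0\tau'g .$$
The right side has order exactly $\operatorname{ord}g-1$. Therefore $\operatorname{ord}\zeta<\operatorname{ord}g\le\operatorname{ord}f$.

The differential of the local equation of the hypersurface is $(\zeta\nu,\ g\,d\lambda_1)$ or $(\zeta\nu,\ f\,d\lambda_0)$. In either case its direction tends to $(\nu,0)$. By (T), $\nu$ vanishes on the stratum through $(x(0),\lambda(0))$. This contradicts the choice of $\epsilon$. ∎

Take $\epsilon$ small enough for Lemma 8 to apply to the pairs $(\{f=0\},|g|^2)$ and $(\{f=g=0\},|\mathbf g|^2)$. Decrease $\theta_0$ so that only steep branches meet $E(\theta_0,\rho_0)$. Then decrease $\rho_0$ so that $|\tau|<\theta_0$ on $\Gamma\cap E(\theta_0,\rho_0)$. Choose the remaining constants from right to left, with
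$$0<|w|\ll\rho'\ll\xi\ll\rho\ll\xi_1\ll|t|\ll\rho_0\ll\theta_0 .$$
In particular, we require
$$|\tau|<|t|/2\quad\text{and}\quad|\sigma|<|t|\qquad\text{on }\Gamma\cap E(\theta_0,\rho).\tag{2}$$

Let $h=f+tg$ be a Morsification. Note that $h=(t-\tau)g$ where $g\ne0$. By §5, $F=B\cap h^{-1}(w)$ is the Milnor fibre of $f$. Write
$$F^\rho=F\cap\{|g|\le\rho\},\qquad F[\xi]=F\cap\{|\mathbf g|\le\xi\},$$
so that $F_0=F[\xi]$.

### 6.3. The four steps

**Step 1: $F^{\rho_0}\subset F$ is a homotopy equivalence.**

By Lemma 8, $B\cap\{f=0,\ |g|\ge\rho_0\}$ deformation retracts onto its face $|g|=\rho_0$. The function $f$ is a submersion along this set, on all faces. For small $t$ and $w$, the pair is therefore diffeomorphic to the corresponding pair for $\{h=w\}$.

**Step 2: $F_0\subset F^\rho$ is a homotopy equivalence.**

The set $Z=(B\cap h^{-1}(0))\setminus V$ is a manifold with boundary, by the transversality of $h$ and Proposition 7(a). Neither $|g|$ nor $|\mathbf g|$ has small positive critical values on $Z$ or on $\partial Z$. On compact ranges of values this persists for $F$ when $w$ is small. Hence
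$$F^{\rho'}\subset F^\rho\qquad\text{and}\qquad F[\xi]\subset F[\xi_1]\tag{3}$$
are homotopy equivalences.

Put $A_\xi=A\cap B\cap\{|\mathbf g|\ge\xi\}$. By (G2) and Lemma 8, the map $(h,g)$ is a submersion along $A_\xi$, on all faces. Thus
$$F^{\rho'}\cap\{|\mathbf g|\ge\xi\}\cong A_\xi\times\bar D_{\rho'},$$
compatibly with the face $|\mathbf g|=\xi$. By Lemma 8, $F[\xi]\cup F^{\rho'}$ deformation retracts onto $F[\xi]$. Likewise $F[\xi_1]\cup F^\rho$ deformation retracts onto $F[\xi_1]$.

Now consider the chain
$$F^{\rho'}\ \subset\ F[\xi]\cup F^{\rho'}\ \subset\ F^\rho\ \subset\ F[\xi_1]\cup F^\rho .$$
By (3) and the two retractions, both composites of two consecutive inclusions are homotopy equivalences. So the middle inclusion is one too, and the claim follows.

**Step 3: $F^{\rho_0}$ is obtained from $F^\rho$ by attaching $m$ cells of dimension $n-1$.**

The set $F\cap\{\rho\le|g|\le\rho_0\}$ lies in $E(\theta_0,\rho_0)$. It is the preimage under $P$ of the graph $\tau=t-w/g$ over an annulus. By Lemma 9, $g$ maps it properly to that annulus and is submersive on its intersection with $\partial B$.

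The critical scheme of this map is its intersection with $\Gamma$. For $w=0$, this consists of the $m$ simple solutions of $\tau=t$, which lie over the open annulus by (2). So for small $w$ there are exactly $m$ critical points, all nondegenerate.

By the usual Lefschetz argument [L], $F^{\rho_0}$ deformation retracts onto the union of $F^\rho$ and $m$ thimbles. Each thimble is an $(n-1)$-disc in $E(\theta_0,\rho_0)$ that $g$ maps onto an arc. Its boundary sphere $\Lambda$ lies in a single fibre of $P$, with $|g|=\rho$.

**Step 4: each $\Lambda$ is null-homotopic in $F^\rho$.**

Consider the curve
$$Q=\{(\tau,v):\ (t-\tau)v=w,\ \ |v|\le\rho,\ \ |t|/2\le|\tau|\le\theta_0\}.$$
The coordinate $\tau$ identifies $Q$ with an annulus minus a small disc about $t$, so $Q$ is connected. By (2) and Lemma 9, $P$ is a fibre bundle over $Q$. Also $P^{-1}(Q)\subset F^\rho$.

Transport $\Lambda$ along a path in $Q$ to a sphere $\Lambda'$ over $(t/2,\,2w/t)$. It suffices to contract $\Lambda'$ in $F^\rho$.

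The thimble and the transport cylinder together give a map
$$\varphi:D^{n-1}\to E(\theta_0,\rho_0)$$
with boundary $\Lambda'$. The map $g\circ\varphi$ factors through an interval, with the boundary sent to one point. So it is null-homotopic relative to the boundary in $\mathbb C^*$.

The map $g:E(\theta_0,\rho_0)\to\bar D_{\rho_0}\setminus\{0\}$ is a fibre bundle. Indeed, it is proper, $dg\ne0$, and $P$ is submersive at the faces $\partial B$ and $|\tau|=\theta_0$. Hence $E(\theta_0,\rho_0)$ deformation retracts onto $E(\theta_0,\rho/3)$.

By (2), $P$ is a fibre bundle over $\{|t|/2\le|\tau|\le\theta_0,\ 0<|v|\le\rho/3\}$. So we may retract further onto $E(|t|/2,\rho/3)$, which contains $\Lambda'$. We may thus assume that $\varphi$ takes values in $E(|t|/2,\rho/3)$.

Put
$$E'=\{x\in B:\ g\ne0,\ |\tau|\le|t|/2,\ |h|\le\rho|t|/2\}.$$
Where $|\tau|\le|t|/2$ we have $|t||g|/2\le|h|\le3|t||g|/2$. Therefore
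$$E(|t|/2,\rho/3)\subset E'\subset E(|t|/2,\rho),$$
and $h:E'\to\bar D_{\rho|t|/2}\setminus\{0\}$ is proper.

By (2), $h$ has no critical points in $E'$. On the faces $\partial B$ and $|\tau|=|t|/2$, and on their intersection, $h$ is submersive. This holds because $(\tau,h)$ differs from $P$ by a biholomorphism of the target. So $h$ is a fibre bundle on $E'$. Its fibre over $w$ contains $\Lambda'$ and is contained in $F^\rho$.

Finally, on $E'$ the quotient $h/g=t-\tau$ takes values in a disc not containing $0$, and it is constant on $\Lambda'$. Hence $h\circ\varphi$, like $g\circ\varphi$, is null-homotopic relative to the boundary in the punctured disc. Lifting this homotopy moves $\varphi$ into the fibre over $w$ while keeping $\Lambda'$ fixed. This completes Step 4.

### 6.4. Conclusion

Steps 1–4 give
$$F\simeq F^{\rho_0}\simeq F^\rho\vee\bigvee_mS^{n-1}\simeq F_0\vee\bigvee_mS^{n-1}.$$

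Now let $f\in\mathcal T$, and let $h'$ be any $\delta$-perturbation that is a Morsification. Theorem 1(c) gives a homeomorphism $\phi$ carrying $F$ to a fibre $F'$ of $h'$ and preserving $V$.

The neighbourhoods $\{|\mathbf g|\le\xi\}$ of $V$ in $T_{h'}$ are cofinal with the images under $\phi$ of the corresponding neighbourhoods in $T_h$. Choose four nested ones, alternately of the two kinds, and then take $w$ small. The second equivalence in (3) holds for both Morsifications. So the chain argument of Step 2 gives $F_0\simeq F_0'$. This proves Theorem 4. ∎

**Example.** Let $n\ge3$, $d\geq1$, $I=(x_1\cdots x_n)$ and $f=x_1\cdots x_n(x_1^d+\dots+x_n^d)$. Then $\Theta_I(f)=(x_1^d,\dots,x_n^d)I$, so $f\in\mathcal F$.

For $t\ne0$, the function $f+t\,x_1\cdots x_n$ is transverse along $V$ by Lemma 5(d). Its critical points outside $V$ are the $d^n$ nondegenerate points $x_j^d=-t/(n+d)$. By §5, $m(f)=d^n$.

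The hypersurface $f=0$ has $n+1$ components, so $b_1(F)\ge n$. Thus [B1] gives only a splitting of homology, whereas Theorem 4 gives $F\simeq F_0\vee\bigvee_{d^n}S^{n-1}$.

## References

* **[B1]** J. Fernández de Bobadilla, *Relative morsification theory*, Topology 43 (2004). Numbering follows arXiv:math/0303101.
* **[B2]** J. Fernández de Bobadilla, *Topological finite-determinacy of functions with non-isolated singularities*, Comment. Math. Helv. 79 (2004), 659–688.
* **[B3]** J. Fernández de Bobadilla, *On homotopy types of complements of analytic sets and Milnor fibres*, arXiv:0907.2176.
* **[BMM]** J. Briançon, P. Maisonobe, M. Merle, *Localisation de systèmes différentiels, stratifications de Whitney et condition de Thom*, Invent. Math. 117 (1994), Theorem 4.2.1.
* **[CJT]** Y. Chen, C. Joiţa, M. Tibăr, *Deformations with fibre constancy*, arXiv:2405.17292.
* **[DM]** J. Damon, D. Mond, *$\mathcal A$-codimension and the vanishing topology of discriminants*, Invent. Math. 106 (1991).
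* **[H]** A. Hof, *Milnor fiber consistency via flatness*, arXiv:2212.12807.
* **[JST]** C. Joiţa, M. Stockinger, M. Tibăr, *Tame deformations of highly singular function germs*, arXiv:2310.07340.
* **[JT]** G. Jiang, M. Tibăr, *Splitting of singularities*, arXiv:math/0010035.
* **[L]** K. Lamotke, *The topology of complex projective varieties after S. Lefschetz*, Topology 20 (1981).
* **[Mi]** J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, 1968.
* **[Ms]** D. Massey, *IPA-deformations of functions on affine space*, arXiv:1606.06752.
* **[Mt]** J. Mather, *Notes on topological stability*, Bull. Amer. Math. Soc. 49 (2012).
* **[MT]** L. Maxim, M. Tibăr, *Morse numbers of function germs with isolated singularities*, arXiv:2301.00963.
* **[P1]** A. Parusiński, *Limits of tangent spaces to fibres and the $w_f$ condition*, Duke Math. J. 72 (1993).
* **[P2]** A. Parusiński, *Topological triviality of $\mu$-constant deformations of type $f(x)+tg(x)$*, Bull. London Math. Soc. 31 (1999).
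* **[ST]** D. Siersma, M. Tibăr, *Milnor fibre homology via deformation*, arXiv:1512.02840.
* **[Sv]** Y. Svoray, *Invariants of non-isolated singularities of hypersurfaces*, arXiv:2307.04645.
* **[Te]** B. Teissier, *Variétés polaires II*, in Algebraic Geometry (La Rábida, 1981), Lecture Notes in Math. 961.
* **[Ti]** M. Tibăr, *Bouquet decomposition of the Milnor fibre*, Topology 35 (1996).
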